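\documentclass[notitlepage,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Limits on the phase coherence of a fluctuating photon Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine by how much the phase of a photon condensate can outlive its intensity fluctuations. For every classical Markovian reservoir that couples linearly to the condensate and obeys detailed balance, we prove that the ratio of the two timescales is bounded by a function of the photon number distribution alone. The constant in the bound is optimal, and the ratio can diverge only if the relative number fluctuations disappear. For the single-mode dye cavity we obtain two-sided bounds at all delays and all system sizes. For large systems they give $\max\{2,1/b\}\le\tau_1/\tau_2\le 4/b-2$, where $\tau_{1,2}$ are the first- and second-order coherence times and $b=g^{(2)}(0)-1$. A separation of timescales is thus always present, but at a fixed level of bunching it remains finite in the thermodynamic limit.
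\end{abstract}

\maketitle

A Bose-Einstein condensate is commonly pictured as a classical wave that selects a phase at random and then retains it~\cite{Pitaevskii}. A finite system in contact with an environment retains its phase only for a finite time, so that broken symmetry becomes a statement about timescales. The phase should outlive the relaxation of the amplitude, by a factor that grows without limit with the size of the system. A laser far above threshold is the standard example~\cite{Risken}.

Photon condensates in dye microcavities~\cite{Klaers2010} put this picture to a test, because particle exchange with the dye allows number fluctuations as large as the mean population~\cite{Klaers2012,Schmitt2014}. Schmitt \emph{et al.}~\cite{Schmitt2016} found that phase jumps of such a condensate are rare on the timescale of the intensity fluctuations. Extrapolating the jump rate to zero at fixed bunching, they inferred that a broken symmetry coexists with macroscopic fluctuations. Their analysis used a heuristic jump rate and left out phase diffusion. The linewidth has been studied in several approximations~\cite{DeLeeuw,Kirton,Schmitt2018}. Closest to the present work, Verstraelen and Wouters~\cite{Verstraelen} combined linearized theory with simulations of a single mode. They found a ratio of coherence times inversely proportional to the number fluctuations, with a smoothly varying prefactor. The question of symmetry breaking nevertheless remains disputed. Recent work describes the condensate by a fixed phase and a fluctuating density~\cite{Salasnich}, argues that symmetry breaking removes the fluctuations~\cite{Yukalov}, or associates it with a Mexican-hat free energy that appears for $g^{(2)}(0)<\pi/2$~\cite{Weitz}. These arguments are static, and leave open whether a suitable reservoir could preserve the phase while the intensity keeps fluctuating.

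The obstacle to this can be seen in the phasor picture of laser noise~\cite{Henry}. Emission displaces the field $\sqrt n\,e^{i\phi}$ in a random direction, and so perturbs $\phi$ and $\frac12\ln n$ equally. In equilibrium the noise also fixes the rate at which the amplitude relaxes. In the time that $\frac12\ln n$ needs to explore its distribution, the phase should therefore spread by a comparable amount.

In this Letter, we turn that expectation into an exact inequality for the quantum master equation. It holds at any photon number, including visits to the vacuum, and for reservoirs of arbitrary internal structure. For the dye model of Refs.~\cite{Klaers2012,Schmitt2016} we also prove the separation of timescales, with phase diffusion included, and confine it to an explicit window. All proofs are given in the Supplemental Material below.

We consider a mode $a$ and a reservoir with finitely many classical configurations $s$, each holding $m(s)$ excitations. With $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, the state evolves as
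\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{s\ne s'}k_{ss'}\,\mathcal D\big[c_{ss'}|s'\rangle\langle s|\big]\rho .
\label{master}
\end{equation}
Here $c_{ss'}=a^\dagger$, $a$ or $1$ for transitions that change $m$ by $-1$, $+1$ or $0$, and no other transitions occur. The Hamiltonian is any operator diagonal in the basis $|n,s\rangle$, which allows for Kerr and dispersive frequency shifts. The coefficients $k_{ss'}$ are independent of $n$ and satisfy detailed balance, $q_sk_{ss'}=q_{s'}k_{s's}$, for some weights $q_s>0$. For a dye this follows from the Kennard-Stepanov law. The label $s$ may specify the state of every molecule and the occupation of every other cavity mode. Inhomogeneous coupling, dye mixtures, molecular hopping and a thermal cloud described by rate equations are thus included.

The total excitation number $X=n+m$ is conserved. At fixed $X$ the stationary probabilities are $P(s)\propto q_s$ for $m(s)\le X$, and we write $P_n$ for the resulting photon distribution. Only the configurations with $N(s)=X-m(s)\ge1$ can yield a detected photon. We assume that they form a connected set $\Omega$ on which $N$ is not constant. Brackets $\av{\cdot}$ denote averages over $\Omega$ with the weights $p=P/(1-P_0)$, and we put $\bar N=\av N$, $\delta N=N-\bar N$ and $\sigma^2=\av{\delta N^2}$.

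In terms of the Glauber correlation functions, the coherence times are
\begin{equation}
\tau_1=\int_0^\infty\!|g^{(1)}(t)|\,dt,\qquad
\tau_2=\int_0^\infty\! C(t)\,dt,\qquad
C(t)=\frac{g^{(2)}(t)-g^{(2)}(\infty)}{g^{(2)}(0)-g^{(2)}(\infty)},
\end{equation}
and the bunching is
\begin{equation}
b=\frac{g^{(2)}(0)}{g^{(2)}(\infty)}-1=\frac{\sigma^2}{\bar N(\bar N-1)} .
\label{b}
\end{equation}
This equals $g^{(2)}(0)-1$ up to corrections of order $P_0$ and $1/\bar N$. After one detection the system holds $X-1$ excitations. For this system, let $\Gamma_2$ be the slowest relaxation rate of the populations, and let $\tau_I$ be the longest integrated autocorrelation time of any function of the photon number. The time $\tau_I$ is a property of the intensity trace alone, and $\tau_2\le\tau_I\le1/\Gamma_2$.

Our first result is that every such reservoir obeys
\begin{equation}
\tau_1\le\frac{\tau_I}{\eta},\qquad |g^{(1)}(t)|\le e^{-\eta\Gamma_2t}\quad(t\ge0),
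\label{main}
\end{equation}
where
\begin{equation}
\eta=\min_{N_*>0}\Big\langle\sin^2\min\Big\{\frac12\Big|\ln\frac N{N_*}\Big|,\frac\pi2\Big\}\Big\rangle
\ \ge\ \frac{1-|\av{e^{i\ln N}}|}{2}.
\label{eta}
\end{equation}
The number $\eta$ contains no rate and no property of the reservoir other than the photon statistics it produces. For a narrow distribution, expansion gives $\eta\simeq b/4$. For Bose-Einstein statistics with $\bar N\to\infty$, the modulus in Eq.~(\ref{eta}) tends to $|\int_0^\infty x^ie^{-x}dx|=\sqrt{\pi/\sinh\pi}$, so that $\tau_1<4.2\,\tau_I$ however the reservoir is built. Both inequalities in Eq.~(\ref{main}) become false if $\eta$ is multiplied by any constant larger than one.

A companion bound involves the ordinary time $\tau_2$. Let $A(s)$ be the absorption rate per photon, that is, the sum of $k_{ss'}$ over $m(s')=m(s)+1$. If $A>0$ on $\Omega$, then
\begin{equation}
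\frac{\tau_1}{\tau_2}\le4\chi\Big(1+\frac1b\Big),\qquad
\chi=\frac{\av{N^2/A}\av{A(N-1)}}{\av{N^2}\av{N-1}}\le\frac{\max A}{\min A}.
\label{companion}
\end{equation}
The factor $\chi$ is close to one when the absorption hardly fluctuates, as for a weakly excited dye.

We next specialize to $M$ identical molecules and $H=\omega_ca^\dagger a$. The emission and absorption coefficients are $E_N=B_{21}(X-N)$ and $A_N=B_{12}(M-X+N)$. We define
\begin{equation}
\gamma=\frac{\av A}{\bar N},\qquad \varepsilon=\frac{B_{12}}\gamma=\frac{\bar N}{M-X+\bar N}.
\end{equation}
Our second result is that, for all $2\le X\le M$, all $B_{12},B_{21}>0$ and all $t\ge0$,
\begin{equation}
C(t)\ \le\ e^{-\gamma t}\ \le\ |g^{(1)}(t)|^2\ \le\ e^{-\gamma t/2},
\label{chain}
\end{equation}
and
\begin{equation}
\max\Big\{2,\frac{1-1/\bar N}{b}\Big\}\ \le\ \frac{\tau_1}{\tau_2}\ \le\ \frac4b-2+6\varepsilon .
\label{window}
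\end{equation}
The Siegert relation of chaotic light, $C=|g^{(1)}|^2$~\cite{Ferreira}, thus survives as an inequality at every reservoir size. The field decays at a rate between $\gamma/4$ and $\gamma/2$. This factor of two is familiar from numerical solutions of the laser Fokker-Planck equation~\cite{Hempstead,Risken}. A related bound is known for classical diffusion in convex, rotationally symmetric potentials~\cite{Bonnefont}, a class that excludes the Mexican hat. Equation~(\ref{chain}) requires neither convexity nor a diffusion approximation.

For $\varepsilon\to0$ the two sides of Eq.~(\ref{window}) meet at the known grand canonical value $2$ as $b\to1$. For small $b$, the leading term of the upper bound is the value $4/b$ of linearized theory~\cite{Verstraelen}. In the experiment of Ref.~\cite{Schmitt2016}, $\varepsilon$ and $1/\bar N$ are negligible. At the central values $g^{(2)}(0)=1.59$, $1.18$ and $1.02$ used there for the extrapolation, the windows for $\tau_1/\tau_2$ are approximately $[2,4.8]$, $[5.6,20]$ and $[50,200]$.

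Phase jumps can be compared with the full linewidth through an exact expression for the rate $\Gamma_0=P_1A_1$ at which the cavity empties,
\begin{equation}
\Gamma_0=(1-P_0)\,\gamma\,\Big(1-\frac{\sigma^2}{M_*}\Big),\qquad M_*=\frac{\av A}{B_{12}+B_{21}} .
\label{jump}
\end{equation}
For $P_1\simeq P_0$ and $X\ll M$, $\Gamma_0$ is the heuristic jump rate $P_0MB_{12}$ of Ref.~\cite{Schmitt2016}. Equations~(\ref{chain}) and (\ref{jump}) prove the ordering $\Gamma_0\le1/\tau_2$ seen there. When emission and absorption nearly balance, $M_*$ is the usual effective reservoir size, which $\sigma^2$ approaches in the canonical regime~\cite{Weitz}. The jump rate is then a vanishing fraction of the linewidth, in line with the simulations of Ref.~\cite{Verstraelen}.

We finally turn to large systems. At fixed $\av A$, Eq.~(\ref{chain}) shows that the entire linewidth vanishes as $1/\bar N$. This extends the extrapolation of Ref.~\cite{Schmitt2016} to include phase diffusion and amplitude modulation. At fixed $b$, however, Eq.~(\ref{window}) forces the intensity to freeze at the same pace. In particular, the ratio does not diverge when the Mexican hat forms: at $g^{(2)}(0)=\pi/2$ it is below $5.1$.

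Equation~(\ref{main}) makes this conclusion independent of the reservoir. Along any sequence of systems, $\tau_1/\tau_I\to\infty$ requires $\eta\to0$, which means that $N/N_*\to1$ in probability for suitable $N_*$. For the field averaged over a time $t_w$ at any reference frequency, $\bar a=t_w^{-1}\int_0^{t_w}e^{i\omega t}a(t)\,dt$, the coherent fraction satisfies
\begin{equation}
\frac{\operatorname{Tr}(\rho\,\bar a^\dagger\bar a)}{\operatorname{Tr}(\rho\, a^\dagger a)}
\le\frac1{t_w^2}\int_0^{t_w}\!\!\int_0^{t_w}|g^{(1)}(t-t')|\,dt\,dt'\le\frac{2\tau_I}{\eta\,t_w}.
\end{equation}
For grand canonical statistics this is less than $8.4\,\tau_I/t_w$. States of fixed phase and coherent fraction $\pi/4$~\cite{Salasnich} remain a valid decomposition of the equilibrium ensemble. That fraction cannot, however, be found in a single record long enough to sample the intensity distribution.

To conclude, we have shown that the photon statistics of an equilibrium condensate limits how far its phase can outlive its intensity fluctuations. In the dye model the first-order coherence time is always at least twice the second-order one. An unlimited separation is incompatible with macroscopic number fluctuations for every reservoir of the form~(\ref{master}) in detailed balance.

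Our results do not cover cavity loss and pumping~\cite{Ozturk}, coherences between cavity modes~\cite{Tang}, or couplings that lack the bosonic factor $\sqrt n$~\cite{Wiseman}. Since the first inequality in Eq.~(\ref{main}) relates measurable quantities only, a violation would show that a source lies outside the equilibrium class considered here. It would be interesting to find how much dissipation a given violation requires, and whether some equilibrium reservoir comes close to the bound $4.2$ for Bose-Einstein statistics.

\section*{Supplemental Material}

\subsection*{Correlation functions}

Each pair of connected configurations in $\Omega$ forms a link $e$ of weight $w_e=p(s)k_{ss'}=p(s')k_{s's}$. An exchange link joins $s_-$, with $N=N_e$, to $s_+$, with $N=N_e+1$. An internal link joins configurations $s_\pm$ of equal $N$. We write $u_\pm=u(s_\pm)$.

By the quantum regression theorem, $g^{(1)}$ follows from evolving $a\rho$ with Eq.~(\ref{master}). This operator keeps the form $\sum_{s\in\Omega}P(s)u_t(s)|N-1,s\rangle\langle N,s|$, with $u_0=\sqrt N$, and $g^{(1)}(t)=\av{\sqrt Nu_t}/\bar N$. An exchange link contributes
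\[
-w_e\Big[(N_e+\tfrac12)u_\pm-\sqrt{N_e(N_e+1)}\,u_\mp\Big]
\]
to $p(s_\pm)\dot u_\pm$, and an internal link contributes $-w_e(u_\pm-u_\mp)$. Absorption at $N=1$ damps $u$ at the rate $A/2$. Hence $\dot u=-L_1u+i\Delta u$, where $\Delta(s)$ is a real frequency due to $H$. The operator $L_1$ is real and symmetric with respect to $p$. For real $u$, its quadratic form $\E_1(u)=\av{uL_1u}$ is
\begin{align}
\E_1(u)={}&\sum_{\rm ex}w_e\Big[(N_e+\tfrac12)(u_-^2+u_+^2)-2\sqrt{N_e(N_e+1)}\,u_-u_+\Big]\nonumber\\
&+\sum_{\rm int}w_e(u_+-u_-)^2+\tfrac12\av{Au^2\,1_{N=1}} .
\label{E1}
\end{align}
The matrix $e^{-tL_1}$ has nonnegative entries, so the Trotter formula gives
\begin{equation}
|g^{(1)}(t)|\le\av{\sqrt N\,e^{-tL_1}\sqrt N}/\bar N ,
\label{g1}
\end{equation}
with equality if $\Delta$ is constant.

Likewise, $a\rho a^\dagger$ evolves into $\sum_{s\in\Omega}P(s)f_t(s)|N-1,s\rangle\langle N-1,s|$, with $f_t=e^{-tL_2}N$. The quadratic form of $L_2$ is
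\begin{equation}
\E_2(f)=\sum_{\rm ex}w_eN_e|f_+-f_-|^2+\sum_{\rm int}w_e|f_+-f_-|^2 .
\label{E2}
\end{equation}
Therefore $g^{(2)}(t)=\av{(N-1)e^{-tL_2}N}/[(1-P_0)\bar N^2]$. This gives Eq.~(\ref{b}) and $C(t)=\av{\delta N e^{-tL_2}\delta N}/\sigma^2$. The rate $\Gamma_2$ is the spectral gap of $L_2$. The time $\tau_I$ is the maximum of $\av{FL_2^{-1}F}/\av{F^2}$ over real functions $F(N)$ of zero mean.

Two consequences will be used repeatedly. Jensen's inequality for the spectral decomposition of $L_2$ gives $C(t)\ge e^{-Jt/\sigma^2}$, so that
\begin{equation}
1/\tau_2\le J/\sigma^2,\qquad J=\E_2(N)=\av{A(N-1)} .
\label{J}
\end{equation}
Further, $L_1$ is positive definite, as shown next. Integrating Eq.~(\ref{g1}) and choosing $u=L_1^{-1}\sqrt N$ then shows that
\begin{equation}
\av{\sqrt Nu}^2\le\tau\bar N\,\E_1(u)\ \text{ for all real }u\quad\Longrightarrow\quad\tau_1\le\tau .
\label{crit}
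\end{equation}

\subsection*{Arbitrary reservoirs}

We first compare the two forms. Let $\phi(N)$ be $\frac12\ln(N/N_*)$, cut off at $\pm\pi/2$. Then for every $N_*>0$ and every real $u$,
\begin{equation}
\E_2(ue^{i\phi})\le\E_1(u).
\label{compare}
\end{equation}
Internal links contribute equally to both sides, and the last term of Eq.~(\ref{E1}) is nonnegative. On an exchange link with $N_e=N$, the right side minus the left is $w_e$ times
\[
\tfrac12(u_-^2+u_+^2)-2z\,u_-u_+,\qquad z=\sqrt{N(N+1)}-N\cos\theta,
\]
where $\theta=\phi(N+1)-\phi(N)$. Since $0\le\theta\le\ln\sqrt{1+1/N}\le\sqrt{1+1/N}-1$ and $\cos\theta\ge1-\theta^2/2$,
\[
0\le z\le\sqrt{N(N+1)}-N+\tfrac12\big(\sqrt{N+1}-\sqrt N\big)^2=\tfrac12 .
\]
The difference is thus nonnegative, which proves Eq.~(\ref{compare}).

We now choose $N_*$ by a balancing argument of the kind used by Hersch~\cite{Hersch}. Let $v$ be any real function on $\Omega$. As $N_*$ runs from small to large values, $\av{v\sin\phi}$ changes continuously from $\av v$ to $-\av v$, so it vanishes for some $N_*$. For that choice,
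\[
|\av{ve^{i\phi}}|^2=\av{v\cos\phi}^2\le\av{v^2}\av{\cos^2\phi}\le(1-\eta)\av{v^2},
\]
and therefore
\begin{equation}
\Var(ve^{i\phi})\ge\eta\av{v^2}.
\label{balance}
\end{equation}
Taking $v=u$ and using $\E_2(f)\ge\Gamma_2\Var f$ gives $L_1\ge\eta\Gamma_2>0$. With Eq.~(\ref{g1}), this is the second inequality in Eq.~(\ref{main}).

For the first, let $\Pi$ denote the conditional average at fixed $N$. For real $f$ and $F=\Pi f-\av f$, the Cauchy-Schwarz inequality gives
\[
\av{F^2}^2=\av{Ff}^2\le\av{FL_2^{-1}F}\,\E_2(f)\le\tau_I\av{F^2}\,\E_2(f).
\]
Hence $\Var(\Pi f)\le\tau_I\E_2(f)$. Adding real and imaginary parts extends this to complex $f$. We choose $N_*$ for $v=\Pi u$ and take $f=ue^{i\phi}$, so that $\Pi f=ve^{i\phi}$. Equations~(\ref{compare}) and (\ref{balance}) give
\[
\av{\sqrt Nu}^2=\av{\sqrt Nv}^2\le\bar N\av{v^2}\le\bar N\tau_I\,\E_1(u)/\eta ,
\]
and Eq.~(\ref{crit}) completes the proof of Eq.~(\ref{main}). The inequality in Eq.~(\ref{eta}) follows from $\sin^2\min\{|x|,\pi/2\}\ge\frac12(1-\cos2x)$.

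To see that the constant is optimal, take one molecule with $B_{12}=B_{21}=k$, constant $\Delta$ and $X\ge2$. Then $N=X-1$ and $N=X$ are equally likely. With $\theta=\frac12\ln[X/(X-1)]$ we have $\eta=\sin^2(\theta/2)$ and $\Gamma_2=1/\tau_I=2k(X-1)$. The lowest eigenvector of $L_1$ is constant, with eigenvalue $\frac k2(\sqrt X-\sqrt{X-1})^2=\frac14(e^\theta-1)^2\Gamma_2$. As $X\to\infty$, the ratio of this eigenvalue to $\eta\Gamma_2$ tends to one. So does its weight $\av{\sqrt N}^2/\bar N$ in $g^{(1)}$, and hence $\eta\tau_1/\tau_I\to1$.

Finally, minimizing an exchange term of Eq.~(\ref{E1}) over $u_-$ leaves $w_eu_+^2/(4N_e+2)$. Together with the term at $N=1$, this gives $\E_1(u)\ge\av{Au^2/4N}$. The Cauchy-Schwarz inequality and Eq.~(\ref{crit}) yield $\tau_1\le4\av{N^2/A}/\bar N$. Multiplying by Eq.~(\ref{J}) and using $\av{N^2}(\bar N-1)/(\bar N\sigma^2)\le1+1/b$ proves Eq.~(\ref{companion}).

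\subsection*{Photon statistics of the dye model}

Now $\Omega=\{1,\dots,X\}$, and the link from $N$ to $N+1$ has weight $w_N=p_NE_N=p_{N+1}A_{N+1}$. We set $w_0=p_1A_1$, $w_X=0$ and $B=B_{12}+B_{21}$. Sums without limits run over $N=0,\dots,X-1$. Since $A_N=\gamma\bar N+\gamma\varepsilon\,\delta N$,
\begin{equation}
\sum w_N=\gamma\bar N,\qquad J=\sum Nw_N=\gamma\bar N(\bar N-1)+\gamma\varepsilon\sigma^2=\gamma\sigma^2\Big(\frac1b+\varepsilon\Big).
\label{sums}
\end{equation}
Define $S_N=\sum_{j=1}^N(\bar N-j)p_j\ge0$, so that $S_0=S_X=0$. With $\nabla f_N=f_{N+1}-f_N$ and an arbitrary $f_0$, summation by parts gives
\begin{equation}
\sum S_N\nabla f_N=\av{f\,\delta N},\qquad\sum S_N=\sigma^2 .
\label{parts}
\end{equation}

Summing $w_N-w_{N-1}=p_N(E_N-A_N)$ over $\Omega$ gives $\av{E-A}=-w_0$. Thus $E_N-A_N=-w_0-B\,\delta N$, and the partial sums yield
\begin{equation}
BS_N=w_N-w_0\sum_{j>N}p_j .
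\label{flux}
\end{equation}
A further sum over $N$ gives $B\sigma^2=\gamma\bar N-w_0\bar N$. Since $\Gamma_0=(1-P_0)w_0$, this is Eq.~(\ref{jump}).

Put $r_N=S_N/w_N$ for $0\le N<X$, and $\kappa_N=\gamma r_N/N$ with $\kappa_0=\kappa_1$. The remaining proofs rest on three properties:
\begin{equation}
r_N\text{ is nondecreasing},\qquad\kappa_N\text{ is nonincreasing},\qquad0\le\kappa_N\le1 .
\label{mono}
\end{equation}
For the first, Eq.~(\ref{flux}) reads $Br_N=1-(w_0/A_{N+1})\sum_{j\ge1}p_{N+j}/p_{N+1}$. The subtracted term does not increase with $N$, because $A_N$ increases and $p_{N+1}/p_N=E_N/A_{N+1}$ decreases.

For the second, suppose that $r_i/i<c<r_j/j$ for some $1\le i<j<X$. Then $G_N=cNw_N-S_N$ satisfies $G_0=G_X=0$ and $G_i>0>G_j$, so its increments take the signs $+,-,+$ in this order. But
\[
G_N-G_{N-1}=p_N\big[cNE_N-c(N-1)A_N+N-\bar N\big],
\]
and the bracket is a concave quadratic in $N$, which excludes that pattern.

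For the third, $E_1\bar N\ge\av{NE}=J\ge\gamma\bar N(\bar N-1)$. Hence $\kappa_1=\gamma(\bar N-1)/E_1\le1$.

As $0<\varepsilon\le1$, the sequence $h_N=(1-\varepsilon)\kappa_N$ is also nonincreasing with values in $[0,1]$. It satisfies
\begin{equation}
Nw_Nh_N=\gamma(1-\varepsilon)S_N .
\label{h}
\end{equation}

\subsection*{Bounds at all delays}

We use a standard variance bound~\cite{Cacoullos}, which follows from the Cauchy-Schwarz inequality:
\[
\Var f=\sum_{i<j}p_ip_j(f_j-f_i)^2\le\sum_{i<j}p_ip_j(j-i)\sum_{N=i}^{j-1}(\nabla f_N)^2=\sum S_N(\nabla f_N)^2 .
\]
Because $\kappa_N\le1$, the right side is at most $\E_2(f)/\gamma$. Thus $\Gamma_2\ge\gamma$ and $C(t)\le e^{-\gamma t}$.

For $u_N=\sqrt Nf_N$, Eq.~(\ref{E1}) becomes
\begin{equation}
\E_1(u)=\frac12\sum w_N\big[d_N^2+N(N+1)(\nabla f_N)^2\big],\qquad d_N=(N+1)f_{N+1}-Nf_N .
\label{squares}
\end{equation}
In particular $\E_1(\sqrt N)=\gamma\bar N/2$. Equation~(\ref{g1}) is an equality here, so Jensen's inequality gives $|g^{(1)}(t)|\ge e^{-\gamma t/2}$.

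It remains to show that $L_1\ge\gamma/4$. Set
\[
\alpha_N=-\frac{h_N}4,\qquad\beta_N=\frac{1+Nh_N}{4(N+1)}\le\frac14,\qquad\text{so that}\quad\alpha_N+\beta_N=\frac{1-h_N}{4(N+1)} .
\]
For $1\le N<X$, the exchange bracket in Eq.~(\ref{E1}) is at least $\alpha_Nu_N^2+\beta_Nu_{N+1}^2$. Indeed, the difference is a quadratic form with positive diagonal and determinant
\[
\tfrac14-(N+\tfrac12)(\alpha_N+\beta_N)+\alpha_N\beta_N\ \ge\ \tfrac14-\tfrac14(1-h_N)-\tfrac1{16}h_N\ \ge\ 0 .
\]
The boundary term $\frac12w_0u_1^2$ is at least $w_0\beta_0u_1^2$. By Eq.~(\ref{h}), the resulting coefficient of $u_N^2$, for $1\le N\le X$, is
\[
\frac{w_{N-1}-\gamma(1-\varepsilon)(S_N-S_{N-1})}{4N}
=\frac{p_N}{4N}\big[A_N+\gamma(1-\varepsilon)\,\delta N\big]=\frac{\gamma p_N}4 .
\]
Thus $\E_1(u)\ge\frac\gamma4\av{u^2}$, which completes the proof of Eq.~(\ref{chain}).

\subsection*{Ratio of the coherence times}

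We begin with the upper bound. Since $d_N-N\nabla f_N=f_{N+1}$, Eqs.~(\ref{parts}) and (\ref{h}) give
\[
\sum w_N\big[d_N-N(1-h_N)\nabla f_N\big]=\av{Af}+\gamma(1-\varepsilon)\av{f\,\delta N}=\gamma\av{Nf}=\gamma\av{\sqrt Nu}.
\]
By the Cauchy-Schwarz inequality and Eq.~(\ref{squares}),
\[
\gamma^2\av{\sqrt Nu}^2\le2\E_1(u)\sum w_N\Big[1+\frac{N(1-h_N)^2}{N+1}\Big]\le2\E_1(u)\sum w_N(2-h_N).
\]
Chebyshev's sum inequality states that two functions monotone in the same direction have nonnegative covariance. As $h_N$ is nonincreasing, it gives
\[
\frac{\sum w_Nh_N}{\sum w_N}\ge\frac{\sum Nw_Nh_N}{\sum Nw_N}=\frac{1-\varepsilon}{1/b+\varepsilon}.
\]
Equation~(\ref{crit}) now yields $\gamma\tau_1\le4-2(1-\varepsilon)/(1/b+\varepsilon)$. Equations~(\ref{J}) and (\ref{sums}) yield $1/(\gamma\tau_2)\le1/b+\varepsilon$. The product of the two is the upper bound in Eq.~(\ref{window}).

For the lower bound, Eq.~(\ref{chain}) already gives $\tau_1\ge2/\gamma\ge2\tau_2$. The equation $L_2f=\delta N$ is solved by $Nw_N\nabla f_N=S_N$. This leads to the discrete form of a known formula for correlation times~\cite{Jung},
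\[
\gamma\sigma^2\tau_2=\gamma\,\E_2(f)=\sum S_N\kappa_N .
\]
Let $j=N-1$, with mean $\mu=\bar N-1$. Since $S_j=p_NA_Nr_j$, we have $\sigma^2=\av{A_Nr_j}$ and $\gamma\sigma^2\tau_2=\av{A_Nr_j\kappa_j}$. Two applications of Chebyshev's inequality, using Eq.~(\ref{mono}), give
\[
\gamma\tau_2\le\av{\kappa_j},\qquad\av{j\kappa_j}=\gamma\av{r_j}\le\gamma\frac{\av{A_Nr_j}}{\av A}=\frac{\sigma^2}{\bar N}.
\]
Interpolate $r$ linearly between the integers, and put $\kappa(x)=\gamma r(x)/x\le1$ with $\kappa(0)=\kappa_0$. For $0\le x<y\le X-1$, the monotonicity of $r$ gives $\kappa(y)\ge x\kappa(x)/y$, and hence $\kappa(x)-\kappa(y)\le(y-x)/y$. It follows that $(\mu-j)[\kappa_j-\kappa(\mu)]\le(j-\mu)^2/\mu$ for $j$ on either side of $\mu$. Averaging, we find
\[
\mu\av{\kappa_j}\le\av{j\kappa_j}+\frac{\sigma^2}\mu\le\frac{2\sigma^2}\mu .
\]
Therefore $\gamma\tau_2\le2\sigma^2/\mu^2=2b/(1-1/\bar N)$. Together with $\gamma\tau_1\ge2$, this completes the proof of Eq.~(\ref{window}).

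\end{document}
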